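\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{ques}{Question}
\def\P{\mathbb P}\def\C{\mathbb C}\def\Q{\mathbb Q}\def\G{\mathbb G}
\def\O{\mathcal O}\def\cA{\mathcal A}\def\cI{\mathcal I}
\def\cL{\mathcal L}\def\cW{\mathcal W}
\def\fM{\mathfrak M}\def\fP{\mathfrak P}\def\fT{\mathfrak T}
\def\fB{\mathfrak B}\def\fG{\mathfrak G}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\Edg}{Edg}

\title[Rational curves of arbitrary shape]
{A finite formula for rational curves of arbitrary shape in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

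\begin{document}

\begin{abstract}
We count rational curves in a projective space of any dimension that have
arbitrary prescribed singularities and meet general linear subspaces.
For every condition on jets of total length $\ell$, the count is a finite
combination of tautological intersection numbers, with coefficients independent
of the degree $d$ and of the constraints, in the optimal range $d\ge\ell-1$.
This confirms an expectation of Zinger. The coefficients solve a finite linear
system. We find them in closed form for a class of conditions that includes
multiple points, tacnodes, flexes, and cusps of every order.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The rational curves of degree $d$ in $\P^n$ that meet general linear subspaces
are counted by the recursions of \cite{KM} and \cite{RT}.
Pandharipande \cite{P} extended these to an algorithm for top intersections of
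tautological classes on spaces of genus-zero stable maps. As in \cite{Z1},
we call such intersections \emph{level~0 numbers}. An enumerative problem is
regarded as solved once its answer is expressed through them.

\begin{ques}\label{q}
Fix a collection of singularities. What is the number of degree $d$ rational
curves in $\P^n$ that have these singularities and meet a tuple $\mu$ of
general linear subspaces, in terms of level~0 numbers?
\end{ques}

Plane curves with a cusp, a triple point, or a tacnode are treated in
\cite{P,V,R1}. Curves with one node are counted in \cite{R1} for $\P^3$ and in
\cite{Z2} for $\P^n$. The three main theorems of Zinger's paper \cite{Z1} answer
Question~\ref{q} for one cusp in $\P^n$, one triple point in $\P^3$, and one
tacnode in $\P^3$. Tangency conditions were added to the count of cuspidal curves
by Kock \cite{Ko} in the plane and by Nguyen \cite{Ng} in $\P^n$.
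More recently, plane curves with an $m$-fold point were counted in \cite{BCCMP}.

According to \cite[Subsection 1.4]{Z1}, the analytic method of that paper handles
one singular point with no tangency between its branches. It meets an obstacle
for a flex, two nodes, a tacnode, and two cusps, beginning in dimensions
$3$, $4$, $5$, and $6$, respectively. The obstacle comes from stable maps with
components of small positive degree. Zinger expects that sharper expansions near
such maps would make every case of Question~\ref{q} solvable.

We prove by a different method that every case is solvable, for any number of
singular points and in every dimension. We also give one closed formula, valid
for all $n$, that covers the three problems of the main theorems of \cite{Z1}.

\subsection{Outline of the method}

Singularities of a map $f\colon C\to\P^n$ are conditions on its restriction to a
divisor $D$ supported at marked points. With $L=f^*\O(1)$, the difficulty is that
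$H^0(L)\to H^0(L|_D)$ fails to be onto for some reducible curves.
We replace $L|_D$ by the image $I$ of this map and blow up until $I$ is a vector
bundle. Every condition on jets then becomes transverse.

Two properties of $I$ make this useful. First, up to local isomorphism, $I$ does
not depend on the degree of a component once that degree reaches $\deg D-1$.
The local isomorphisms are not canonical, but they define a gerbe, and a single
cycle class on this gerbe governs all degrees. Second, the maximal minors of
$H^0(L)\to H^0(L|_D)$ generate an explicit monomial ideal. This reduces the Chern
classes of $I$ to a toric computation.

Blowing up a space of maps to make a sheaf locally free is the approach of
\cite{VZ,HL} in positive genus. In genus zero, Nabijou and Ranganathan \cite{NR}
use toroidal blowups to make contact conditions with several fixed hyperplanes
transverse, extending Gathmann's work \cite{Ga} on one hyperplane.
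Ran \cite{R2} obtains multiple-point and multisecant formulas from blowups of
fiber products of nodal families. Theorem~\ref{thm1} below is an analogue, for
rational curves in $\P^n$, of the universality theorems for singular divisors
in \cite{LT,Re}.

\subsection{Main results}\label{results}

We work over $\C$. Fix $n\ge2$ and positive integers $m_1,\dots,m_k$ with sum
$\ell\ge2$. Let
$$J=\prod_{i=1}^k\Mor\big(\operatorname{Spec}\C[z]/(z^{m_i}),\P^n\big).$$
A \emph{shape of length $\ell$} is an irreducible locally closed subvariety
$W\subset J$ that is invariant under changes of the $k$ local coordinates.
We write $c$ for its codimension. A map $f\colon\P^1\to\P^n$ with distinct marked
points $p_1,\dots,p_k$ \emph{has shape $W$} if its restriction to
$D=\sum m_ip_i$ lies in~$W$.

Let $\mu=(\mu_1,\dots,\mu_N)$ be general linear subspaces of codimension at least
two with
\begin{equation}\label{dim}
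\sum_{j=1}^N(\codim\mu_j-1)=(n+1)d+n-3+k-c.
\end{equation}
Denote by $N_d(W;\mu)$ the number of isomorphism classes of pointed maps of
degree $d$ and shape $W$ that are birational onto their image and meet
every~$\mu_j$.

\begin{thm}\label{thm1}
For every shape $W$ there are polynomials $P_T$, indexed by the finitely many
truncated trees $T$ with at most $c$ edges, with the following property.
For all $d\ge\ell-1$ and all $\mu$ satisfying \eqref{dim}, the number
$N_d(W;\mu)$ is finite, and
\begin{equation}\label{main}
N_d(W;\mu)=\sum_{\Gamma}\frac1{|\Aut\Gamma|}
\int_{M_\Gamma}P_{\overline\Gamma}\cdot\xi_\Gamma^*H_\mu .
\end{equation}
The sum is over the stable trees $\Gamma$ of degree $d$ with at most $c$ edges.
\end{thm}

The notation is as follows. Let $M_d=\overline M_{0,k}(\P^n,d)$, with universal
curve $\pi$ and universal map $f$. If $H$ is the hyperplane class, put
$$a_i=\operatorname{ev}_i^*H,\qquad H_\mu=\prod_{j}\pi_*f^*H^{\codim\mu_j}.$$
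A \emph{stable tree of degree $d$} is a tree $\Gamma$ with $k$ labeled legs and
integers $d_v\ge0$ at its vertices, such that $\sum d_v=d$ and each vertex of
degree zero has valence at least three. The space $M_\Gamma$ consists of tuples of
stable maps, one for each vertex, that agree along the edges, and
$\xi_\Gamma\colon M_\Gamma\to M_d$ is the gluing map.
The \emph{truncated tree} $\overline\Gamma$ is obtained by replacing each $d_v$
with $\min(d_v,\ell-1)$. Finally, $P_T$ is an $\Aut T$-invariant homogeneous
polynomial over $\Q$, of degree $c-|\Edg T|$, in the classes $a_i$ and the
cotangent classes $\psi$ at the legs and half-edges of~$T$.
Splitting the diagonals at the edges turns every integral in \eqref{main} into a
sum of products of level~0 numbers.

\begin{thm}\label{thm2}
The polynomials $P_T$ can be taken to be any solution of the finite linear
system \eqref{system}. This system is solvable, and its entries are intersection
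numbers in degrees at most $(4c+1)(\ell+c-1)$.
\end{thm}

For the next theorem, write $D=p_{i_1}+\dots+p_{i_\ell}$ in some order and put
$D_r=p_{i_1}+\dots+p_{i_r}$. Choose integers $r_1<\dots<r_q=\ell$ with
$1\le r_j-j\le n$. The conditions
\begin{equation}\label{rank}
\dim\operatorname{span}f(D_{r_j})\le r_j-j-1,\qquad j=1,\dots,q,
\end{equation}
where the span is that of the subscheme, define a shape that we call
\emph{determinantal}. Its codimension is $\sum\nu_j$, where $\nu_j=n+1-r_j+j$.
With $h_s$ the complete symmetric polynomial of degree $s$, let
$$\Pi(x_1,\dots,x_\ell)=
\det\big(h_{\nu_j-j+i}(x_1,\dots,x_{r_j})\big)_{1\le i,j\le q}.$$

\begin{thm}\label{thm3}
For a determinantal shape, \eqref{main} holds for all $n\ge2$ and $d\ge\ell-1$ with
\begin{equation}\label{closed}
P_{\overline\Gamma}=\big\langle\Pi(x_1,\dots,x_\ell)\big\rangle,
\qquad x_r=a_{i_r}+\epsilon_r\psi_{i_r}-F_r+F_{r-1},
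\end{equation}
where $\epsilon_r$ is the multiplicity of $p_{i_r}$ in $D_{r-1}$.
\end{thm}

To define $F_r$ and $\langle\ \rangle$, assign a variable $u_e$ to each edge
of~$\Gamma$. Put $F_0=0$ and
\begin{equation}\label{F}
F_r(u)=\min_\beta\sum_{e}\binom{\alpha_e-\beta_e}{2}u_e,\qquad r\ge1.
\end{equation}
Here $\beta$ runs over the tuples of integers $0\le\beta_v\le d_v$ with sum $r-1$.
The numbers $\alpha_e$ and $\beta_e$ are the degree of $D_r$ and the sum of the
$\beta_v$ on one side of~$e$. Since $\binom j2=j(j-1)/2$ is invariant under
$j\mapsto1-j$, the side does not matter.

Triangulate the orthant $u\ge0$ by rational simplicial cones on which every $F_r$
is linear. Write a maximal cone as $\sigma=\{l_1,\dots,l_s\ge0\}$, where
$s=|\Edg\Gamma|$. A polynomial $G$ in the $F_r$ restricts to a polynomial
$G_\sigma(u)$ on~$\sigma$, and
\begin{equation}\label{brion}
\sum_\sigma\frac{|\det(l_1,\dots,l_s)|}{l_1(u)\cdots l_s(u)}\,G_\sigma(u)
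\end{equation}
is a Laurent polynomial independent of the triangulation.
We obtain $\langle G\rangle$ from it by deleting the monomials with a negative
exponent and then setting $u_e=-\psi_{e'}-\psi_{e''}$, where $e',e''$ are the
halves of~$e$. The classes $a_i,\psi_i$ are treated as constants in this process.
If there are no edges, $\langle G\rangle=G$.

Some determinantal shapes are listed below, with $s_\nu$ the Schur polynomial.
\begin{center}\small
\begin{tabular}{l|l|l}
&$D$&$\Pi$\\ \hline
cusp&$2p_1$&$h_n(x_1,x_2)$\\
flex&$3p_1$&$h_{n-1}(x_1,x_2,x_3)$\\
$k$ branches of multiplicities $m_i$&$\sum m_ip_i$&
$s_{(n^{\ell-1})}(x_1,\dots,x_\ell)$\\
tacnode&$p_1+p_2+p_1+p_2$&$h_n(x_1,x_2)h_{n-1}(x_1,\dots,x_4)$\\
&&$\ -\,h_{n+1}(x_1,x_2)h_{n-2}(x_1,\dots,x_4)$
\end{tabular}
\end{center}
Others are a point with any vanishing sequence, a multiple point at which one
group of branches shares a tangent line, and a multisecant or multitangent
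linear space.

\subsection{General remarks}

Every set of singularities in the sense of \cite[Subsection 1.4]{Z1} defines a
shape. One takes a marked point for each branch, with $m_i$ one more than the
multiplicity of the branch. If $d\ge\ell$, the value of $f$ at a further point can
be varied independently of $f|_D$. Since $n\ge2$, a general map of this shape then
has no extra branch through the singular points. By Lemma~\ref{enum},
$N_d(W;\mu)$ is therefore the number of curves with the given singularities,
counted with a labeling of the branches. Shapes can also prescribe analytic types
and the positions of the singular points.

The bound $d\ge\ell-1$ cannot be lowered in general. Let $W$ be the shape of
$\delta$ nodes, with $3\le\delta\le n$. Then $k=\ell=2\delta$ and $c=\delta n$.
Canonical embeddings of $\delta$-nodal rational curves, followed by linear
embeddings $\P^{\delta-1}\to\P^n$, have degree $d=\ell-2$. They form a family of
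dimension $\delta n+3\delta-4$, which exceeds the right side of \eqref{dim} by
$n+1-\delta>0$. Meeting a general subspace of codimension two cuts a nonempty
divisor on any positive-dimensional family of distinct curves. So $N_d(W;\mu)$ is
infinite for constraints of codimension two.

For shapes that are not determinantal, such as two nodes or two cusps, we do not
obtain a closed expression for the $P_T$. They are given by Theorem~\ref{thm2},
whose degree bound we have not tried to optimize.

\section{Jets on nodal curves}

\subsection{Notation}

Chow groups have rational coefficients. For algebraic stacks they are those of
Kresch \cite{Kr}. We use flat pullback, the excision sequence, homotopy invariance
for vector bundles, and pushforward along proper representable maps
\cite[Appendix B]{BS1}. All our stacks have affine stabilizers, so those of finite
type are stratified by quotient stacks \cite[Proposition 3.5.9]{Kr}.

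Let $\fM$ be the smooth stack of $k$-pointed prestable curves of genus zero.
Its boundary has normal crossings, with a local equation $t_e$ for each node~$e$.
Suppose that $U\to\fM$ is smooth, with curve $\pi\colon C\to U$. Let $L$ be a line
bundle on $C$ of degree $d\ge\ell-1$ that has nonnegative degree on every component
of every fiber. Then $R^1\pi_*L=0$, the bundle $L$ is generated by its sections
locally on $U$, and $E=\pi_*L$ is a vector bundle of rank $d+1$.
We regard $L_D=L|_D$ as a vector bundle of rank $\ell$ on $U$ and set
$$I=\operatorname{Im}(E\to L_D).$$
Thus $I=L_D$ over the dense open set $U^\circ$ of smooth curves.

Two line bundles with the same degrees $d_v$ on the components of one fiber are
isomorphic near that fiber. Hence, \'etale locally on $U$, we can write
$L=\O(z_1+\dots+z_d)$. Here the $z_j$ are disjoint sections that avoid the special
points, and $d_v$ of them meet the component~$v$.

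\subsection{The image sheaf}

This subsection establishes the two properties of $I$ mentioned in the outline.

\begin{lmm}\label{trunc}
Suppose that $L$ and $L'$ have the same truncated degrees $\min(d_v,\ell-1)$ on the
fiber over $u\in U$. On an \'etale neighborhood of $u$ there is an $\O_D$-linear
isomorphism $L_D\to L'_D$ that takes $I$ onto~$I'$.
\end{lmm}

\begin{proof}
It suffices to treat $L'=L(z)$, where the section $z$ avoids the special points and
meets a component $v$ with $d_v\ge\ell-1$. The inclusion $L\subset L'$ identifies
$L_D$ with $L'_D$, and $E'/E=L'|_z$. So we need a section of $L'$ that vanishes on
$D$ and generates~$L'|_z$.

The preimage of $\{t_e=0\}$ in $C$ is a sum of two Cartier divisors, one on each
side of the node. Let $Y_e$ be the one that does not contain $v$, and let $\ell_e$
be the degree of $D$ on that side. On the fiber over $u$, the divisor
$D+\sum\ell_eY_e$ has degree $\ell$ on $v$ and degree zero on every other
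component. Therefore $L'(-D-\sum\ell_eY_e)$ has nonnegative degrees. It has a
section that does not vanish along $z$, and the image of this section in $L'$ is
as required.
\end{proof}

\begin{lmm}\label{minors}
Let $0<D'\le D$ have degree $r$. Near a curve with dual tree $\Gamma$, the
$r\times r$ minors of $E\to L|_{D'}$ generate the same ideal as the monomials
$$\prod_et_e^{\binom{\alpha_e-\beta_e}{2}},\qquad
0\le\beta_v\le d_v,\quad\sum_v\beta_v=r-1,$$
where $\alpha_e,\beta_e$ are defined as in \eqref{F}, with $D'$ in place of $D_r$.
\end{lmm}

\begin{proof}
Write $L=\O(z_1+\dots+z_d)$ and fix a marked point $p$ of~$D'$. For each $j$,
choose $s_j\in\pi_*\O(z_j)$ that generates $\O(z_j)|_{z_j}$ and vanishes at~$p$.
Then $1,s_1,\dots,s_d$ is a basis of~$E$. A maximal minor that omits the section $1$
is zero, because all the $s_j$ vanish at~$p$. The remaining minors are the
determinants $\delta_Z$ of the maps
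$$\pi_*\O(Z)\to\O(Z)|_{D'},$$
where $Z$ is a sum of $r-1$ distinct sections~$z_j$. Let $\beta$ be the multidegree
of~$Z$. Since $\delta_Z$ has no zero on $U^\circ$, it is a unit times a monomial in
the~$t_e$.

To find the exponent of $t_e$, localize at the generic point of $\{t_e=0\}$.
The exponent is the length of $R^1\pi_*K$, where $K=\O(Z-D')$.
The special fiber has two components $C_1,C_2$, on which $K$ has degrees $-j$ and
$j-1$, with $j=\alpha_e-\beta_e$. Choose the side so that $j\ge1$.
If $j=1$, then $K$ has no cohomology on the special fiber, and the length is zero.
If $j>1$, the sequence
$$0\to R^1\pi_*K(-C_1)\to R^1\pi_*K\to H^1(C_1,\O(-j))\to0$$
is exact, and $K(-C_1)$ has degree $-(j-1)$ on~$C_1$. By induction the length is
$\binom{j-1}2+(j-1)=\binom j2$.
\end{proof}

On the blowup of the ideal of maximal minors, one minor locally divides all the
others. By Cramer's rule, its columns generate the image of the pulled-back map.
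This image is therefore a vector bundle of rank $r$, and its determinant is
$\det(L|_{D'})$ twisted by the ideal.

\subsection{Enumerative interpretation}

Let $\fP_d$ be the stack of pointed genus-zero curves with a line bundle $L$ whose
dual tree is a stable tree of degree~$d$. It is of finite type and smooth
over~$\fM$. It carries the classes $a_i=c_1(L|_{p_i})$. With $V=\C^{n+1}$, the space
$M_d$ is an open substack of the total space $\Tot(E\otimes V)$ over~$\fP_d$.

Let $d\ge\ell-1$. Over smooth curves, $E\otimes V\to L_D\otimes V$ is onto.
The elements of $L_D\otimes V$ that are nonzero at every $p_i$ form an
$\O_D^\times$-torsor over $\Mor(D,\P^n)\cong J$. Hence the locus
$\cW_d^\circ\subset\Tot(E\otimes V)$ where the curve is smooth, the section is
nonzero at every $p_i$, and the jet lies in $W$ is reduced of pure codimension~$c$.
Let $\cW_d$ be its closure, and let
$$\zeta_d\in A^c(\fP_d)$$
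be the class whose pullback is $[\cW_d]$. Put $Z_d^\circ=\cW_d^\circ\cap M_d$.
The pullback of $\zeta_d$ to $M_d$ is the class of the closure $Z_d$
of~$Z_d^\circ$.

\begin{lmm}\label{enum}
If $d\ge\ell-1$, then $N_d(W;\mu)=\int_{M_d}\zeta_d\,H_\mu$. For general $\mu$, the
maps counted lie in any given dense open subset of~$Z_d$.
\end{lmm}

\begin{proof}
Let $X$ be the $N$-fold fiber product of the universal curve over~$Z_d$.
The integral is the intersection number of $X\to(\P^n)^N$ with $\prod\mu_j$.
By Kleiman's theorem \cite{Kl}, the preimage of $\prod\mu_j$ is finite, reduced,
and contained in any given dense open subset of~$X$.

A birational map $f$ has no automorphisms. The subspaces $\mu_j$ that contain the
images of two distinct points of its domain have codimension at least
$\codim\mu_j$ in their Grassmannian. By \eqref{dim}, such pairs do not occur for
general~$\mu$. So each birational map is counted once. It remains to show that a
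component $Y$ of $Z_d^\circ$ contributes nothing if its general member is
$f=g\circ\varphi$, with $g$ birational and $\deg\varphi=s\ge2$.

Suppose that $g$ spans a subspace $\P^r$ with $r\ge2$. By generic smoothness, each
tangent vector to $Y$ at a general $f$ comes from a deformation of the pair
$(g,\varphi)$. Its normal component is thus pulled back by~$\varphi$.
On the other hand, the jet map is smooth, so every element of
$H^0(f^*T\P^n(-D))$ is tangent to~$Y$. Since $H^0(g^*\Omega_{\P^r}(1))=0$, every
summand of $g^*T\P^r$ has degree greater than $\deg g$. One such summand $K$ is not
generically tangent to the curve, and
$$\deg\varphi^*K(-D)\ge d+s-\ell\ge1.$$
So $\varphi^*K(-D)$ has two sections whose ratio is a function of degree one.
Their normal components cannot both be pulled back by~$\varphi$.

Hence $g$ is a line $\Lambda$ and $s=d$. The deformations of
$\varphi\colon\P^1\to\Lambda$ that fix $\varphi|_D$ are unobstructed and have
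dimension $2d+1-\ell\ge d\ge2$. The pointed domain has at most two infinitesimal
automorphisms. These can account for all the deformations only if $k=1$, $d=2$, and
$\ell=3$. But in that case $d\varphi(z\partial_z)$ vanishes to order at most two at
$p_1$, so it does not fix $\varphi|_D$. Thus $f$ moves in $Y$ without changing its
image. The images form a family of dimension less than $\dim Y$, and by \eqref{dim}
none of them meets all the~$\mu_j$.
\end{proof}

\section{Arbitrary shapes}

\subsection{Summary}

In this section we prove Theorems~\ref{thm1} and~\ref{thm2}. We also write
$\xi_\Gamma$ for the gluing maps of~$\fP_d$. For a collection $P=(P_T)$ of
polynomials as in Subsection~\ref{results}, put
$$\Theta_d(P)=\sum_\Gamma\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}P_{\overline\Gamma}
\in A^c(\fP_d).$$
Theorem~\ref{thm1} follows from Lemma~\ref{enum} and the next statement.

\begin{prp}\label{cycle}
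There is a collection $P$ such that $\zeta_d=\Theta_d(P)$ for all $d\ge\ell-1$.
\end{prp}

Make $\{0,\dots,\ell-1\}$ a monoid under the operation $\min(x+y,\ell-1)$.
Let $\fT$ be the stack of $k$-pointed genus-zero curves whose components are
weighted by this monoid, with total weight $\ell-1$ and with every component of
weight zero stable. Weights add when a node is smoothed. This stack is algebraic
and \'etale over $\fM$; see \cite[Section 2]{Co} and \cite[Section 2.2]{BS1}.
Its strata are indexed by the truncated trees $T$, with finite gluing maps~$\xi_T$.

Truncation of degrees defines smooth maps $\tau_d\colon\fP_d\to\fT$.
The base change of $\xi_T$ by $\tau_d$ is the disjoint union of the maps
$\xi_\Gamma$, over all assignments of degrees to the vertices of $T$ that have sum
$d$ and truncation~$T$. Consequently the sequences $(\Theta_d(P))_d$ are exactly the
sequences of classes of codimension $c$ of the form
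\begin{equation}\label{form}
\sum_\alpha a^\alpha\cdot\tau_d^*\theta_\alpha,
\end{equation}
where the $a^\alpha$ are monomials in $a_1,\dots,a_k$, and each $\theta_\alpha$ is a
combination, independent of $d$, of classes
$\xi_{T*}(\text{monomial in the }\psi\text{'s})$.

Curves with more than $c$ nodes lie in codimension greater than $c$ and do not
affect $A^c$. We remove them from $\fT$ and $\fP_d$ in the next two subsections.
Then $\fT$ is of finite type.

\subsection{A stack independent of the degree}

We now construct the gerbe that carries the sheaves $I$ of all degrees.

\begin{lmm}\label{gerbe}
There exist a proper birational representable map $b\colon\fB\to\fT$, which is an
isomorphism over smooth curves, a bundle $\cA$ of commutative algebras on $\fB$
with homomorphisms $\chi_1,\dots,\chi_k\colon\cA\to\O$, and a gerbe
$\gamma\colon\fG\to\fB$ banded by $\cA^\times$, carrying a vector bundle $\cI$ and
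line bundles $\cL_i$, with the following properties.
\begin{enumerate}
\item Every character of a geometric fiber of $\cA$ is one of the $\chi_i$, and
$\cA^\times$ acts on $\cL_i$ through~$\chi_i$.
\item For $d\ge\ell-1$, the projection
$\widetilde\fP_d=\fP_d\times_\fT\fB\to\fB$ lifts to a smooth map
$\rho_d\colon\widetilde\fP_d\to\fG$. We have $\rho_d^*\cL_i=L|_{p_i}$, and
$\rho_d^*\cI$ is the image of $E\to L_D$ on~$\widetilde\fP_d$.
\item Over smooth curves, $\fG$ parametrizes curves with a line bundle on $D$,
the bundle $\cI$ is its space of sections, and $\rho_d$ is restriction to~$D$.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) For a smooth map $U\to\fT$, a \emph{model} on $U$ will mean a line bundle on the
curve whose degrees are nonnegative and truncate to the given weights. Models exist
\'etale locally: on one fiber, take the degrees equal to the weights.
By Lemma~\ref{trunc}, any two models give locally isomorphic pairs $(L_D,I)$.

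Given a model, blow up the ideal of maximal minors of $E\to L_D$. This is the zeroth
Fitting ideal of $L_D/I$, so it depends only on the pair. The image of $E$ becomes a
vector bundle $\widetilde I$ of rank~$\ell$. Over $U^\circ$, multiplication makes
$\O_D$ a subbundle of $\End\widetilde I$ of rank~$\ell$. Let $\widetilde U$ be the
closure of the resulting section of the Grassmann bundle. It is reduced and proper
over $U$, and it contains $U^\circ$ as a dense open set. The tautological subbundle
$\cA\subset\End\widetilde I$ on $\widetilde U$ is a commutative subalgebra, since it
is one over~$U^\circ$.

The construction commutes with smooth base change and with isomorphisms of pairs.
The induced isomorphisms of the spaces $\widetilde U$ are the identity on $U^\circ$,
so they are unique and satisfy the cocycle condition. The same holds for~$\cA$.
Thus $\widetilde U$ and $\cA$ descend and define $\fB$ with its algebra bundle.

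(2) Locally, some section $s$ of $E$ generates $L_D$ over~$\O_D$. A local section
$g$ of $\cA$ acts over $U^\circ$ as multiplication by the function $g(s)/s$, and
this function is a regular section of $\O_D$ over~$\widetilde U$. We obtain an
algebra homomorphism $\cA\to\O_D$. Let $\chi_i$ be its composition with evaluation
at~$p_i$. The identity
$$\prod_i\big(g-\chi_i(g)\big)^{m_i}=0$$
holds over $U^\circ$, and hence everywhere. So if $\chi$ is a character of a
geometric fiber of $\cA$, that fiber is the union of the subspaces
$\ker(\chi-\chi_i)$. It follows that $\chi=\chi_i$ for some~$i$.

(3) Suppose that $U$ carries two models. The subbundle
$\Hom_{\O_D}(L_D,L'_D)$ over $U^\circ$ extends uniquely to a subbundle of
$\Hom(\widetilde I,\widetilde I')$ over~$\widetilde U$. Indeed, the extension is
locally $\iota\cA$, for any isomorphism $\iota$ of pairs. The invertible elements of
this subbundle form a torsor under the smooth group scheme~$\cA^\times$. They act
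on $L_D$ by step~(2). By density, these torsors are compatible with composition.

Choose a smooth cover $U\to\fT$ of finite type that carries a model.
The torsor $R$ over $\widetilde U\times_\fB\widetilde U$ for the two pulled-back
models is then a smooth groupoid over~$\widetilde U$. Let
$\fG=[\widetilde U/R]$. This is a gerbe over $\fB$ banded by~$\cA^\times$.
The bundles $\widetilde I$ and $L|_{p_i}$ descend to $\cI$ and~$\cL_i$.

The universal line bundle is a model on~$\fP_d$. Its torsor of isomorphisms with the
model on $U$ defines~$\rho_d$. This map is the composition of a section of the
gerbe $\widetilde\fP_d\times_\fB\fG\to\widetilde\fP_d$ with the projection to~$\fG$.
The section is smooth because $\cA^\times$ is smooth, and the projection is smooth
because $\tau_d$ is. The remaining assertions hold by construction.
\end{proof}

\subsection{Generators of the Chow groups}

We write $a_i=c_1(\cL_i)$ on~$\fG$.

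\begin{lmm}\label{chowG}
The group $A_*(\fG)$ is spanned by the classes $a^\alpha\cap\gamma^*\beta$ with
$\beta\in A_*(\fB)$.
\end{lmm}

\begin{proof}
We prove the same statement for $\fG_Y=\fG\times_\fB Y$ over any $\fB$-stack $Y$ of
finite type with affine stabilizers. By excision and Noetherian induction, we may
take $Y$ reduced and replace it by any nonempty open substack.

Suppose first that $Y$ is an algebraic space. Shrink it to an affine variety on
which any two of the $\chi_i$ either coincide or differ in every fiber. Let $S$
index the distinct ones. By Lemma~\ref{gerbe}(1), the map $\cA\to\O^S$ is onto and
its kernel is a vector bundle of nilpotent elements. We may assume that this bundle
is trivial. Lifting idempotents and taking logarithms gives
$$\cA^\times\cong\G_m^S\times\G_a^{\ell-|S|}.$$
After further shrinking, the gerbe has a section over a finite \'etale cover
$Y'\to Y$. The pushforward $A_*(\fG_{Y'})\to A_*(\fG_Y)$ is onto and preserves
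classes of the stated form. So we may assume
$$\fG_Y=Y\times B\big(\G_m^S\times\G_a^{\ell-|S|}\big).$$
The Chow group of this stack is $A_*(Y)[y_i:i\in S]$, where $y_i$ is the first Chern
class of the $i$th character. Since $a_i-y_i$ is the first Chern class of a line
bundle on $Y$, the statement follows.

In general, shrink $Y$ to a quotient stack. As in \cite{EG}, some vector bundle
over $Y$ contains an algebraic space $Y'$ as an open substack whose complement has
arbitrarily large codimension. In any given range of codimensions, pullback
identifies the Chow groups of $Y$ and $\fG_Y$ with those of $Y'$ and $\fG_{Y'}$.
This reduces the statement to the first case.
\end{proof}

The following is the weighted form of a result of Bae and Schmitt \cite{BS2}.

\begin{lmm}\label{chowT}
The group $A_*(\fT)$ is spanned by the pushforwards under the maps $\xi_T$ of
monomials in the $\psi$ classes.
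\end{lmm}

\begin{proof}
Since $k\ge1$, every vertex has positive valence. The stack of smooth genus-zero
curves with $j$ marked points is $B(\G_a\rtimes\G_m)$ for $j=1$, is $B\G_m$ for
$j=2$, and is open in an affine space for $j\ge3$. The Chow group of a product of
such stacks is spanned by monomials in the $\psi$ classes. The stratum of $T$ has a
finite \'etale cover by such a product, given by~$\xi_T$. The lemma follows by
excision and induction on the strata.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cycle}]
By Lemma~\ref{gerbe}(3), over smooth curves an element of $\cI\otimes V$ that is
nonzero at each $p_i$ determines a map $D\to\P^n$. Let
$\cW\subset\Tot(\cI\otimes V)$ be the closure of the locus where this map lies
in~$W$. Its class is the pullback of a class $\zeta$ of codimension $c$ on~$\fG$.
The degree plays no part in the definition of~$\zeta$.

Over $\widetilde\fP_d$, the map $\Tot(E\otimes V)\to\Tot(\cI\otimes V)$ is a
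surjection of vector bundles followed by a base change of~$\rho_d$. It is therefore
smooth, and so the preimage of $\cW$ is the reduced closure of~$\cW_d^\circ$.
This closure maps birationally onto~$\cW_d$. Denoting the base change of $b$ by
$b_d\colon\widetilde\fP_d\to\fP_d$, we obtain
$$\zeta_d=b_{d*}\rho_d^*\zeta .$$
Write $\zeta=\sum a^\alpha\cap\gamma^*\beta_\alpha$ by Lemma~\ref{chowG}.
The projection formula and flat base change give
$$\zeta_d=\sum_\alpha a^\alpha\cdot\tau_d^*(b_*\beta_\alpha).$$
By Lemma~\ref{chowT}, this has the form~\eqref{form}.
\end{proof}

\subsection{Determination of the coefficients}

We now allow any number of nodes again. A \emph{test datum} consists of a stable
tree $\Gamma$ of degree $d\ge\ell-1$, a set $V_0$ of vertices of degree zero and
valence at least four, and a set $V_1$ of vertices of valence at most two.
We call the vertices in $V_0\cup V_1$ \emph{active}.

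A test datum defines a family of curves over
$S=\prod_{v\in V_0}\overline M_{0,\val v}$. We glue the universal curves at the
vertices of $V_0$ to fixed smooth pointed curves at all other vertices.
For each $v\in V_1$, a copy of $\G_m$ rotates the component $v$ and fixes its
special points. Take the equivariant line bundle of multidegree $(d_v)$ that is
trivial along $p_1$, and let one more copy of $\G_m$ act on it by scalars.
This gives a map
$$S\times B\G_m^{V_1}\times B\G_m\to\fP_d.$$
Pull back a class $\theta\in A^c(\fP_d)$ and integrate over~$S$. The result is a
polynomial of degree $c-\dim S$ in the equivariant parameters $y_v$, $v\in V_1$,
and~$y_0$. The \emph{test numbers} $t(\theta)$ are its coefficients at the monomials
divisible by $\prod_{v\in V_1}y_v$. Replacing each $B\G_m$ by a projective space
exhibits $t(\theta)$ as the degree of $\theta$ on a smooth projective variety of
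dimension~$c$. In particular, it does not change when the fixed curves are deformed.

Call a test datum \emph{small} if $\Gamma$ has at most $4c$ edges and
$d_v\le\ell+c-1$ for all~$v$. There are finitely many small test data, and they
have $d\le(4c+1)(\ell+c-1)$. The system of Theorem~\ref{thm2} is
\begin{equation}\label{system}
t\big(\Theta_d(P)\big)=t(\zeta_d)\qquad
\text{for all test numbers $t$ of small test data.}
\end{equation}
The left side is linear in $P$ and is evaluated by the usual rule for intersecting
boundary strata \cite{BS1}. The right side is the intersection number of $\cW_d$
with the zero section over the test family.

\begin{lmm}\label{detect}
If all test numbers of $\theta\in A^c(\fP_d)$ vanish, then
$\int_{M_d}\theta\,H_\mu=0$.
\end{lmm}

\begin{proof}
The diagonal torus $\mathbb T$ of $GL(V)$ acts on $M_d$, and the map
$[M_d/\mathbb T]\to\fP_d$ gives an equivariant lift of~$\theta$. The class $H_\mu$
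also lifts. Up to a finite cover, each fixed component is a product of spaces
$\overline M_{0,j}$ that parametrize the contracted parts of the domain \cite{K}.
Every other component of the domain has at most two special points, and a finite
cover of $\mathbb T$ acts on it by rotations.

The homology of $\prod\overline M_{0,j}$ is spanned by boundary strata.
Over a boundary stratum, the equivariant family of curves with line bundle is
induced from a test family in which $V_1$ consists of all noncontracted components.
The coefficient of any monomial in the $y$'s for this family is a test number:
remove from $V_1$ the vertices whose variables do not occur in the monomial.
Hence $\theta$ restricts to zero in the equivariant cohomology of each fixed
component. The integral vanishes by the localization formula.
\end{proof}

\begin{lmm}\label{small}
If the test numbers of the classes $\Theta_d(Q)$ vanish for all small test data,
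then they vanish for all test data.
\end{lmm}

\begin{proof}
A test number can be nonzero only if
$\sum_{v\in V_0}(\val v-3)+|V_1|\le c$. In that case the valences of the active
vertices add up to at most~$4c$. If an edge joins two inactive vertices, smoothing
its node deforms the test family to the one in which the edge is contracted, and the
test numbers do not change. So we may assume that every edge meets an active vertex.
Then there are at most $4c$ edges.

Now vary one degree $d_v$ in the range $d_v\ge\ell-1$. The map from the test family
to $\fT$ stays the same. The class $a_i$ pulls back to $y_0+\sum\pm d_wy_w$, where the
sum is over the vertices $w\in V_1$ on the path from $p_1$ to~$p_i$.
By \eqref{form}, each test number of $\Theta_d(Q)$ is thus a polynomial of degree at
most $c$ in~$d_v$. It vanishes throughout this range if it vanishes for
$\ell-1\le d_v\le\ell+c-1$. Applying this to each vertex proves the lemma.
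\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The collection $P^0$ of Proposition~\ref{cycle} solves \eqref{system}.
Let $P$ be any solution. By Lemmas~\ref{small} and~\ref{detect},
$\int_{M_d}\Theta_d(P-P^0)H_\mu=0$ for all $d\ge\ell-1$ and all~$\mu$.
So $P$ satisfies~\eqref{main}.
\end{proof}

\section{Determinantal shapes}

\subsection{The class on a blowup}

In this section we prove Theorem~\ref{thm3}. We use the Kempf--Laksov formula
\cite[Theorem 14.3]{F} in the following form. Let $K_1\subset\dots\subset K_\ell$ be
a flag of vector bundles with $\operatorname{rk}K_r=r$, and put
$x_r=-c_1(K_r/K_{r-1})$. In the total space of $\Hom(K_\ell,V)$, consider
$$\Omega=\big\{s:\dim(\ker s\cap K_{r_j})\ge j\ \text{ for }j=1,\dots,q\big\}.$$
This is a locally trivial bundle over the base, its fiber is irreducible of
codimension $\sum\nu_j$, and its class is the pullback of $\Pi(x_1,\dots,x_\ell)$.

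For $K_r=(L|_{D_r})^*$, these are the conditions \eqref{rank}. Since $r_j-j\ge1$,
the fiber of $\Omega$ contains all maps of rank one. It therefore meets the open set
where the values at the $p_i$ are nonzero. This shows that \eqref{rank} defines a
shape of codimension $\sum\nu_j$.

Let $\widehat\fP_d\to\fP_d$ be the normalized blowup of the product of the ideals of
Lemma~\ref{minors} for $D_1,\dots,D_\ell$. Let
$\widehat b\colon\widehat M_d\to M_d$ be its base change. Denote by $\phi_r$ the
class of the Cartier divisor defined by the $r$th ideal, and put $\phi_0=0$.

\begin{lmm}\label{KL}
For a determinantal shape and $d\ge\ell-1$,
$$[Z_d]=\widehat b_*\Pi(x_1,\dots,x_\ell),\qquad
x_r=a_{i_r}+\epsilon_r\psi_{i_r}-\phi_r+\phi_{r-1}.$$
\end{lmm}

\begin{proof}
On $\widehat\fP_d$, the images $I_r$ of the maps $E\to L|_{D_r}$ are vector bundles,
with surjections $E\to I_\ell\to\dots\to I_1$. We have
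$c_1(I_r)=c_1(L|_{D_r})-\phi_r$ and
$$c_1(L|_{D_r})-c_1(L|_{D_{r-1}})=c_1\big(L(-D_{r-1})|_{p_{i_r}}\big)
=a_{i_r}+\epsilon_r\psi_{i_r}.$$
So the flag $K_r=I_r^*$ has the stated classes~$x_r$.

The locus $\Omega\subset\Tot(I_\ell\otimes V)$ is irreducible. It is thus the closure
of its open part where the curve is smooth and the values at the $p_i$ are nonzero.
The map $\widehat M_d\to\Tot(I_\ell\otimes V)$ is an open immersion followed by a
surjection of vector bundles, so it is smooth. The preimage of $\Omega$ is therefore
the reduced closure of $Z_d^\circ$ in $\widehat M_d$, and its class is
$\Pi(x_1,\dots,x_\ell)$. It maps birationally onto~$Z_d$.
\end{proof}

\subsection{Pushforward}

The last step is an application of Brion's formula \cite[Theorem 2.3]{Br};
see \cite{PRSS} for a general version on cone stacks.

\begin{lmm}\label{push}
For every polynomial $G$,
$$\widehat b_*G(\phi_1,\dots,\phi_\ell)=\sum_\Gamma\frac1{|\Aut\Gamma|}\,
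\xi_{\Gamma*}\big\langle G(F_1,\dots,F_\ell)\big\rangle.$$
\end{lmm}

\begin{proof}
The boundary of $M_d$ defines a smooth map to its Artin fan~$\mathfrak A$.
This stack has \'etale charts $[\mathbb A^{\Edg\Gamma}/\G_m^{\Edg\Gamma}]$ with Chow
rings $\Q[u_e]$, where $u_e$ is the class of $\{t_e=0\}$.
By \cite[Theorem 14]{MPS}, restriction to the charts identifies $A^*(\mathfrak A)$
with the ring of collections of polynomials $G_\Gamma(u)$ that are invariant under
$\Aut\Gamma$ and compatible with contracting an edge $e$ and setting $u_e=0$.

By Lemma~\ref{minors}, the blowup $\widehat b$ and the classes $\phi_r$ are pulled
back from a blowup of~$\mathfrak A$. Over the chart of $\Gamma$ this is a toric map,
and $\phi_r$ corresponds to the piecewise linear function~$F_r$. Refining the fan to
a triangulation does not change the pushforward. Brion's formula, that is,
localization at the fixed points of the toric variety, says that the pushforward of
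$G(\phi)$ is the polynomial $G_\Gamma$ equal to $\prod_eu_e$ times \eqref{brion}.
In particular, \eqref{brion} is a Laurent polynomial independent of the
triangulation.

Let $Q_\Gamma$ be its polynomial part. Then $Q_\Gamma\prod_eu_e$ is the sum of the
monomials of $G_\Gamma$ that involve every variable. For $S\subset\Edg\Gamma$, let
$\Gamma_S$ be obtained by contracting the edges outside~$S$. Grouping monomials by
the variables they involve, and using compatibility, we find
$$G_\Gamma=\sum_{S\subset\Edg\Gamma}Q_{\Gamma_S}\prod_{e\in S}u_e.$$
The right side is the restriction to the chart of $\Gamma$ of the class
$\sum_{\Gamma'}\xi_{\Gamma'*}Q_{\Gamma'}/|\Aut\Gamma'|$ on~$\mathfrak A$, in which
the $u_e$ denote the first Chern classes of the normal directions. So the two classes
agree. On $M_{\Gamma'}$, the normal direction of $e$ has class
$-\psi_{e'}-\psi_{e''}$, and pulling back gives the lemma.
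\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Combine Lemmas~\ref{enum}, \ref{KL}, and~\ref{push} with the projection formula for
the classes $a_i,\psi_i$. The polynomial \eqref{closed} has degree
$c-|\Edg\Gamma|$, so it vanishes if $\Gamma$ has more than $c$ edges. It depends only
on $\overline\Gamma$, because $\beta_v\le\ell-1$ in~\eqref{F}.
\end{proof}

\section{Low-degree numbers}

We first compare Theorem~\ref{thm3} with the count of cuspidal curves. In this case
$F_2$ is the distance from the leg to the nearest vertex of positive degree, and
$$\Pi=\sum_l\binom{n+1}{l}a^l(\psi-F_2)^{n-l}.$$
On the tree with a trivalent vertex of degree zero joined to two leaves, $\psi=0$ and
$F_2=\min(u_1,u_2)$. For $j\ge2$,
$$\frac{(-u_1)^j}{u_1(u_2-u_1)}+\frac{(-u_2)^j}{u_2(u_1-u_2)}=-h_{j-2}(-u_1,-u_2).$$
So the tree without edges and this tree give the first two terms of
\cite[Theorem 1.1]{Z1}.

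We next count rational curves in $\P^3$ with a flex, the first case in which the
obstacle described in \cite{Z1} appears. Let $d\ge3$. Here $c=2$ and
$\Pi=h_2(x_1,x_2,x_3)$. The nonzero polynomials \eqref{closed} are the following.
\begin{center}
\begin{tabular}{l|l}
tree&$P_T$\\ \hline
no edge&$6a^2+12a\psi+7\psi^2$\\
one edge, leg on a vertex of degree 1&$u-4a-5\psi$\\
two edges, leg on a middle vertex of degree 1&$-1$\\
two edges, middle degree 0, both ends of degree $\ge2$&$-5$\\
two edges, middle degree 0, one end of degree 1&$-2$
\end{tabular}
\end{center}
For example, in the fourth row $F_2=\min(u_1,u_2)$ and
$F_3=\min(3u_1,u_1+u_2,3u_2)$.

Let $A$ be the number of rational curves of degree $d$ that meet $\mu$ and one more
general line. For $1\le i\le d/2$, let $\Delta_i$ be the number of two-component
stable maps of degrees $i$ and $d-i$ that meet~$\mu$. The standard divisor relations
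\cite{P} give
$$\int a^2H_\mu=A,\qquad
\int a\psi H_\mu=-\frac Ad+\sum_i\frac{i(d-i)}d\Delta_i,\qquad
\int\psi^2H_\mu=-\sum_i\Delta_i.$$
The second row of the table contributes zero, since $a$, $\psi$, $u$ have degrees
$1$, $-1$, $-1$ on the line that carries the marked point. The third row contributes
zero, since no curve with three nonconstant components meets~$\mu$. Therefore
$$N_d(\text{flex};\mu)=\frac{6(d-2)}dA+3\Delta_1
+12\sum_{1\le i\le d/2}\Big(\frac{i(d-i)}d-1\Big)\Delta_i.$$
This is $2A-\Delta_1$ for $d=3$ and $3A$ for $d=4$.

\begin{table}[ht]
\begin{tabular}{||c|c|c|c|c|c||}\hline\hline
$d$&3&3&4&4&5\\ \hline
(points, lines)&(3,5)&(0,11)&(7,1)&(0,15)&(9,1)\\ \hline
$A$&190&80,160&58&383,306,880&1,265\\ \hline
$N_d$&36&38,880&174&1,149,920,640&6,498\\ \hline\hline
\end{tabular}
\medskip
\caption{Rational curves in $\P^3$ with a marked flex}\label{tab}
\end{table}

In the two cubic cases of Table~\ref{tab}, $\Delta_1$ is $344$ and $121{,}440$.
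In the quintic case, $\Delta_1=2232$ and $\Delta_2=252$. A rational cubic with a flex
is planar, and a nodal plane cubic has three flexes. As this predicts, the first two
entries are three times the classical numbers $12$ and $12{,}960$ of nodal plane
cubics that satisfy the same constraints.

\end{document}
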